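\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bdry}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\lk}{lk}

\title{Knots with a common zero-surgery and prescribed slice genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every finite list of positive integers is the list of smooth slice genera of some knots in $S^3$ that all have the same $0$--surgery. In particular, the slice genera of two knots with the same $0$--surgery can be arbitrarily far apart. The knots may be taken to be hyperbolic and asymmetric, and $0$ may be replaced by any integral slope. As consequences we obtain arbitrarily large families of knot traces, and of Mazur manifolds, that are homeomorphic but pairwise non-diffeomorphic.
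\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The {\em slice genus} $g_4(K)$ of a knot $K$ in $S^3$ is the least genus of a smooth oriented surface that it bounds in the $4$--ball. Write $S^3_r(K)$ for the result of $r$--surgery on $K$. The manifold $S^3_0(K)$ determines the Alexander polynomial and the signature function of $K$, and by work of Gabai \cite{Gabai} it determines the Seifert genus. Akbulut and Kirby conjectured that it also determines the concordance class \cite[Problem 1.19]{Kirby}. Yasui \cite{Yasui} disproved this with pairs of knots whose slice genera differ by one. His examples leave open how much of the slice genus the $0$--surgery remembers.

\begin{question}\label{ques:main}
Is there a universal bound on $|g_4(K)-g_4(K')|$ for knots with $S^3_0(K)\cong S^3_0(K')$? Which slice genera can occur together?
\end{question}

Further non-concordant knots with a common surgery have been constructed by Miller and Piccirillo \cite{MillerPiccirillo} and by Kegel and Motegi \cite{KegelMotegi}. Piccirillo \cite{Piccirillo} showed that the slice genera can differ even when the $0$--traces are diffeomorphic. Computer searches for knots with a common $0$--surgery are reported in \cite{AKW,KegelSpreer}. We know of no earlier pair with a common $0$--surgery for which the difference in Question~\ref{ques:main} was shown to exceed one. Large differences were known when the $0$--surgeries are only required to be homology cobordant \cite{CFHH,Ray}.

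Call a $3$--manifold {\em asymmetric} if each of its self-diffeomorphisms is isotopic to the identity, and call a knot asymmetric if its exterior is. Let $\tau$ be the concordance invariant of Ozsv\'ath and Szab\'o \cite{OS}, which satisfies $|\tau|\leq g_4$. Our main theorem says that there is no bound, and that positive slice genera satisfy no constraint at all.

\begin{theorem}\label{thm:main}
Let $g_1,\dots,g_N$ be positive integers. There are a closed oriented hyperbolic $3$--manifold $M$ and asymmetric hyperbolic knots $K_1,\dots,K_N$ in $S^3$ such that
\[ S^3_0(K_j)\cong M \quad\text{and}\quad g_4(K_j)=\tau(K_j)=g_j \qquad\text{for } j=1,\dots,N.\]
\end{theorem}

\begin{remark}
The list has to be finite, because $M$ determines the Seifert genus. The value $0$ is excluded for a different reason. If $K$ is slice and $S^3_0(K)\cong S^3_0(K')$, then $K'$ is slice in a homotopy $4$--ball, see \cite{ManolescuPiccirillo}. Hence $\tau(K')=0$, and an example with $g_4(K')>0$ would disprove the smooth $4$--dimensional Poincar\'e conjecture. We say nothing about that case. Thus Theorem~\ref{thm:main} realizes every non-zero finite list of slice genera that this conjecture permits.
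\end{remark}

\begin{example}\label{ex:simplest}
If hyperbolicity is not demanded, the simplest examples come from a four-component link. Join the Borromean rings by the tripod of Lemma~\ref{lem:borromean}, and replace one ring by its $(g,1)$--cable as in Lemma~\ref{lem:cable}. Let $B$ be the boundary of a thin disk that contains the tripod and meets each of the three components once. Surgery with coefficient $3$ on $B$ and $+1$ on the other components is the $0$--surgery both on a knot of slice genus $1$ and on a knot of slice genus $g$.
\end{example}

\subsection{Knot traces and Mazur manifolds}

The {\em trace} $X_r(K)$ is the $4$--ball with a $2$--handle attached along $K$ with framing $r$. Its boundary is $S^3_r(K)$. Pairs of homeomorphic, non-diffeomorphic traces were found by Akbulut \cite{Akbulut} and, for every $r$, by Yasui \cite{Yasui}. Theorem~\ref{thm:main} is the case $r=0$ of the following.

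\begin{theorem}\label{thm:traces}
Let $r$ be an integer and let $g_1,\dots,g_N$ be positive integers. There are asymmetric hyperbolic knots $K_1,\dots,K_N$ in $S^3$ such that
\begin{enumerate}
\item the $S^3_r(K_j)$ are all the same oriented hyperbolic manifold,
\item $g_4(K_j)=g_j$, and $\tau(K_j)$ equals $g_j$ if $r\leq 0$ and $-g_j$ if $r>0$, and
\item the traces $X_r(K_j)$ are all homeomorphic, while $X_r(K_i)$ and $X_r(K_j)$ are not diffeomorphic if $g_i\neq g_j$.
\end{enumerate}
\end{theorem}

A {\em Mazur manifold} is a contractible $4$--manifold built from one handle of each index $0$, $1$, and $2$. Hayden, Mark, and Piccirillo \cite{HMP} produced the first exotic pairs of these. The asymmetry in our construction lets us pass from pairs to families of any finite size.

\begin{theorem}\label{thm:mazur}
For every $N$ there are $N$ Mazur manifolds that are homeomorphic and pairwise non-diffeomorphic. Their common boundary is an asymmetric hyperbolic homology sphere.
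\end{theorem}

\subsection{Overview of the construction}

Our construction resembles the one that Baker and Luecke \cite{BL} used for asymmetric L-space knots. They exchange a surgery on a link for a surgery on one knot. The knot depends on an extra choice, a pair of pants spanning the link, which the surgered manifold does not record. They then twist along an annulus to create short geodesics, and these rule out symmetries; we adapt this step in Section~\ref{sec:asym}. We do not use their lashings. For us the extra choice is a component of the link, and different choices give knots of different slice genus.

\begin{enumerate}
\item Section~\ref{sec:keychains} considers links $B\cup A_1\cup\dots\cup A_N$ that become an unknot with meridians when any one $A_j$ is deleted. Blowing down every component except $A_j$ gives a knot $K_j$, and these knots share a surgery. The last blow-down, along $B$, moves the shared slope from $+1$ to $0$. Since its linking number is one, it cannot decrease $\tau$. A Seifert surface for $A_j$ that misses the other $A_i$ and meets $B$ once still bounds the slice genus from above.
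\item Section~\ref{sec:model} builds links for which these two bounds both equal $g_j$, by splicing copies of the Borromean rings and then cabling.
\item Sections~\ref{sec:tangles} and \ref{sec:asym} alter the link so that the knots become hyperbolic and asymmetric, without changing the concordance class of any of them. Section~\ref{sec:final} deduces the theorems.
\end{enumerate}

Several other ingredients have a history. Obtaining knots with a common surgery from a link of unknots goes back to Lickorish \cite{Lickorish} and Brakes \cite{Brakes}, and Kawauchi \cite{KawauchiMutative} obtained arbitrarily many hyperbolic knots with a common surgery from his imitation theory. Replacing trivial tangles by concordant complicated ones is a method of Kirby and Lickorish \cite{KirbyLickorish} and Myers \cite{MyersConcordance}. Distinguishing contractible manifolds by enlarging them to traces is the strategy of \cite{Akbulut,HMP}. The use of a boundary without symmetries to make such a distinction absolute is due to Akbulut and Ruberman \cite{AkbulutRuberman}.

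\subsection{Basic notation}

We work in the smooth category, and $\cong$ denotes orientation preserving diffeomorphism. Surgery coefficients refer to the Seifert framing unless stated otherwise. The right-handed trefoil has $\tau=1$. The $(g,1)$--cable of a knot winds $g$ times longitudinally. A compact $3$--manifold is {\em simple} if it is irreducible and $\bdry$--irreducible and all its incompressible annuli and tori are $\bdry$--parallel.

\section{Keychains}\label{sec:keychains}

\begin{defn}[Keychain]
Let $N\geq 3$. A {\em keychain} is an oriented link $\cL=B\cup A_1\cup\dots\cup A_N$ in $S^3$ such that
\begin{enumerate}
\item $B$ is an unknot, $\lk(B,A_i)=1$, and $\lk(A_i,A_j)=0$ for $i\neq j$, and
\item for each $j$, the components $A_i$ with $i\neq j$ bound disjoint disks, each meeting $B$ transversally in one point.
\end{enumerate}
The $A_i$ are the {\em keys}. The disks in (2) depend on $j$ and may meet $A_j$. So $\cL-A_j$ consists of an unknot and $N-1$ of its meridians, although $\cL$ may be complicated.
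\end{defn}

Let $Y=Y(\cL)$ be the result of surgery with coefficient $N-1$ on $B$ and $+1$ on every key. For an integer $r\leq 0$, define $M_r=M_r(\cL)$ in the same way with coefficient $N-1+\frac{1}{1-r}$ on $B$. Let $m\subset Y$ be a small meridian of $B$, lying in the exterior of $\cL$.

Fix $j$, and blow down the keys other than $A_j$ in the diagram for $Y$. Each is a meridian of $B$ once $A_j$ is ignored, so $B$ becomes a $0$--framed unknot $B_j$. The key $A_j$ becomes a knot $J_j$ with framing $+1$ and $\lk(B_j,J_j)=1$. The curve $m$ remains a meridian of $B_j$, and its framings are unchanged because it links no key.

Let $W_j=W_j(\cL)$ be the $4$--manifold obtained by making $B_j$ a dotted circle and attaching a $+1$--framed $2$--handle along $J_j$. This is a Mazur manifold, and its boundary is identified with $Y$. For $r\leq 1$, let
\[K_j^r=K_j^r(\cL)\]
be the knot obtained from $J_j$ by $1-r$ left-handed full twists along $B_j$. Thus $K_j^1=J_j$. For $r\leq0$, the knot $K_j^r$ is the image of $A_j$ after all of the surgeries defining $M_r$ except the one on $A_j$.

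\begin{lemma}\label{lem:surgery}
Let $r\leq 0$. Attaching a $2$--handle to $W_j$ along $m$ with framing $r-1$ gives $X_r(K_j^r)$. Moreover $S^3_r(K_j^r)\cong M_r$ for every $j$, and the traces $X_r(K_j^r)$ are all homeomorphic.
\end{lemma}

\begin{proof}
The new handle is attached along a meridian of the dotted circle. Slide over it each strand of $J_j$ that passes through the dotted circle, and then cancel the pair, as in \cite[Section 5.4]{GS}. The strands acquire $1-r$ left-handed full twists, and the framing of the remaining handle becomes $1+(r-1)\lk(B_j,J_j)^2=r$. This is $X_r(K_j^r)$. Its boundary is $(r-1)$--surgery on $m\subset Y$, which a slam-dunk identifies with $M_r$.

By Freedman's work \cite{Freedman,FQ}, a homeomorphism between the boundaries of two compact contractible $4$--manifolds extends to a homeomorphism of the manifolds. So the identity of $Y$ extends to a homeomorphism $W_i\to W_j$, which extends further over the handle attached along $m$.
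\end{proof}

The next lemma is a well-known consequence of the adjunction inequality for $\tau$. We include the proof to fix the signs.

\begin{lemma}\label{lem:twist}
Suppose $K'$ is obtained from $K$ by $+1$--surgery on an unknot, that is, by a left-handed full twist. If this unknot has linking number $\ell\geq 0$ with $K$, then
\[2\tau(K')\geq 2\tau(K)-\ell(\ell-1).\]
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{OS}, if a knot $H$ in the boundary of a punctured $\overline{\mathbb{CP}}{}^2$ bounds a disk representing $\ell$ times a generator, then $2\tau(H)+\ell-\ell^2\leq 0$. Now $K$ is obtained from $K'$ by $-1$--surgery on an unknot with linking number $\ell$. The corresponding $2$--handle cobordism is a twice-punctured $\overline{\mathbb{CP}}{}^2$ containing an annulus from $K'$ to $K$. Deleting a neighborhood of a spanning arc of the annulus leaves such a disk for $H=K\#-K'$. Finally $\tau(H)=\tau(K)-\tau(K')$.
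\end{proof}

\begin{proposition}\label{prop:sandwich}
Suppose $A_j$ has a Seifert surface of genus $g$ that misses the other keys and meets $B$ transversally in one point. Then for all $r\leq 1$,
\[\tau(J_j)\leq\tau(K_j^r)\leq g_4(K_j^r)\leq g.\]
\end{proposition}

\begin{proof}
The knot $K_j^{r-1}$ is obtained from $K_j^r$ by a left-handed full twist with linking number one. So Lemma~\ref{lem:twist} gives the first inequality. The second holds for all knots.

For the third, remove from the Seifert surface a small disk about its intersection with $B$. What remains is a genus $g$ surface $F$ in the exterior of $\cL-A_j$, bounded by $A_j$ and a meridian of $B$. It therefore survives the surgeries that turn $A_j$ into $K_j^r$. A meridian of $B_j$ is isotopic to the core of the solid torus exterior of $B_j$, so it is still unknotted after twisting along $B_j$. Hence $F$ is now a surface in $S^3$ bounded by $K_j^r$ and an unknot. Choose a function $F\to[0,1]$ whose level sets at $0$ and $1$ are these two boundary components. Its graph is a genus $g$ cobordism in $S^3\times[0,1]$ from $K_j^r$ to the unknot.
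\end{proof}

\section{A construction of keychains via splicing and cabling}\label{sec:model}

\subsection{Tethered links}

We build the keys first, along with a tree that records where $B$ is to go.

\begin{defn}[Tethered link]
Let $\Lambda=\Lambda_1\cup\dots\cup\Lambda_N$ be a link in $S^3$ with $N\geq 3$. Let $\Gamma$ be an embedded tree that meets $\Lambda$ exactly in its leaves, with one leaf on each component. The pair $(\Lambda,\Gamma)$ is a {\em tethered link of type $(g_1,\dots,g_N)$} if for each $j$
\begin{enumerate}
\item[(T1)] the components of $\Lambda-\Lambda_j$ bound disjoint disks whose interiors miss $\Gamma$, and
\item[(T2)] $\Lambda_j$ has a Seifert surface of genus $g_j$ whose interior misses $\Lambda\cup\Gamma$.
\end{enumerate}
\end{defn}

Only finitely many surfaces are involved in this definition. We take tubular neighborhoods of the $\Lambda_i$ so thin that each meets $\Gamma$ in a radial arc, and meets each of these surfaces in a collar of its boundary or in meridian disks. The radial arc ends at a {\em marked point} of the boundary torus. Two curves of the same slope in a torus that miss a marked point are isotopic in its complement. We use this without comment to match up surfaces along these tori.

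\begin{lemma}\label{lem:borromean}
The Borromean rings can be tethered with type $(1,1,1)$.
\end{lemma}

\begin{proof}
Up to smoothing corners, the rings are the boundaries $\beta_1,\beta_2,\beta_3$ of the rectangles
\[D_1=[-2,2]\times[-1,1]\times\{0\},\quad D_2=\{0\}\times[-2,2]\times[-1,1],\quad D_3=[-1,1]\times\{0\}\times[-2,2]\]
in $\R^3$. Let $\Gamma$ consist of the segments from $(3,3,3)$ to the corners $(2,1,0)$, $(0,2,1)$, and $(1,0,2)$. Apart from its leaves, $\Gamma$ lies in the open positive octant. Cyclic permutation of the coordinates preserves the configuration, so each condition needs checking for one index only.

The disk $D_1$ misses $\beta_2$ and meets $\beta_3$ in $(\pm1,0,0)$. Tubing $D_1$ along the half of $\beta_3$ with $z\leq 0$ gives the surface required by (T2) for $\beta_1$.

For (T1), delete $\beta_3$. Take $D_1$ as the disk for $\beta_1$. As the disk for $\beta_2$, take the five faces of the box $[-3,0]\times[-2,2]\times[-1,1]$ other than $D_2$. These two disks are disjoint, and their interiors miss $\Gamma$.
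\end{proof}

Let $(\Lambda',\Gamma')$ and $(\Lambda'',\Gamma'')$ be tethered links with chosen components $\Lambda'_0$ and $\Lambda''_0$. These components are unknots by (T1). Glue their exteriors together, exchanging meridians with longitudes and matching the marked points. The result is $S^3$. It contains the remaining components and the union of the two truncated trees, and we call this pair the {\em splice}.

\begin{lemma}\label{lem:splice}
A splice of tethered links of type $(1,\dots,1)$ is a tethered link of type $(1,\dots,1)$.
\end{lemma}

\begin{proof}
The surfaces in (T2) for the remaining components miss the solid tori that were removed, so they persist.

For (T1), we may assume that the deleted component $\Lambda_j$ comes from $\Lambda'$. Take the disks given by (T1) for $\Lambda'-\Lambda_j$. One of them, $D_0$, is bounded by $\Lambda'_0$, and the others lie in the exterior of $\Lambda'_0$. Take also the disks given by (T1) for $\Lambda''-\Lambda''_0$. They meet the neighborhood of $\Lambda''_0$ in meridian disks, whose boundaries are glued to longitudes of $\Lambda'_0$. Replace these meridian disks by parallel copies of the part of $D_0$ in the exterior of $\Lambda'_0$. Every component of the splice other than $\Lambda_j$ now bounds a disk. These disks are disjoint, and their interiors miss the tree.
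\end{proof}

\begin{lemma}\label{lem:cable}
Let $(\Lambda,\Gamma)$ have type $(1,\dots,1)$, and let $A_i$ be the $(g_i,1)$--cable of $\Lambda_i$, where $g_i\geq1$. Then $A_1,\dots,A_N$ are the keys of a keychain in which each $A_j$ satisfies the hypothesis of Proposition~\ref{prop:sandwich} with $g=g_j$.
\end{lemma}

\begin{proof}
In a tubular neighborhood $V_i$ of $\Lambda_i$, the cable $A_i$ is the closure of the braid $\sigma_1\cdots\sigma_{g_i-1}$. It cobounds a planar surface $\Pi_i\subset V_i$ with $g_i$ coherently oriented longitudes of $\bdry V_i$. This surface consists of $g_i$ annuli and $g_i-1$ half-twisted bands. Place the bands away from the meridian disk of $V_i$ through the marked point. Then $\Pi_i$ meets that disk in $g_i$ disjoint arcs running from $A_i$ to $\bdry V_i$, and these do not separate it. So we may extend $\Gamma\setminus \operatorname{int}V_i$ within that disk to end on $A_i$, without otherwise meeting $\Pi_i$.

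Given a surface in (T1) or (T2) bounded by $\Lambda_i$, take $g_i$ parallel copies of its part outside $V_i$ and attach $\Pi_i$. Disks become disks, and a genus one surface becomes a surface of genus $g_i$. Thus the cables and the extended tree form a tethered link of type $(g_1,\dots,g_N)$.

Now thicken this tree to a disk $\Delta$ which contains it in its interior and meets the $A_i$ transversally, exactly at the leaves. Put $B=\bdry\Delta$. Each surface in (T1) or (T2) meets the tree only at the leaf on its boundary. So when $\Delta$ is thin enough, the surface meets $\Delta$ in a single arc from that leaf to $B$. In particular it meets $B$ once. Orient the $A_i$ so that $\lk(B,A_i)=1$. By (T2) their mutual linking numbers vanish, and the lemma follows.
\end{proof}

\subsection{The invariant $\tau$ of the keys}

We need two known calculations. The first is Hedden's cabling inequality \cite[Theorem 1.2]{Hedden}: the $(g,1)$--cable of a knot $H$ has $\tau\geq g\,\tau(H)$.

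For the second, recall that one of the Borromean rings bounds a plumbing of two unknotted, untwisted annuli, and that the other rings $\beta_1,\beta_2$ encircle its two bands. For $i=1,2$, replace a neighborhood of $\beta_i$ by the exterior of a knot $H_i$. Glue the longitude of $\beta_i$ to the meridian of $H_i$, and the meridian of $\beta_i$ to the $t_i$--framed longitude of $H_i$. The result is again $S^3$, with the $i$th band tied into $H_i$ with framing $t_i$. The remaining ring becomes a knot $D_{H_1,t_1}(H_2,t_2)$. Levine \cite[Theorem 1.1]{Levine} proved that
\begin{equation}\label{eq:levine}
\tau\bigl(D_{H_1,t_1}(H_2,t_2)\bigr)=1\quad\text{if } t_1<2\tau(H_1)\text{ and } t_2<2\tau(H_2).
\end{equation}
We suppress the string orientations of the $H_i$, since they do not affect this statement.

\begin{theorem}\label{thm:model}
For $N\geq 3$ and positive integers $g_1,\dots,g_N$, there is a keychain $\cL$ with
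\[\tau(K_j^r(\cL))=g_4(K_j^r(\cL))=g_j\quad\text{for all } j \text{ and all } r\leq 1.\]
\end{theorem}

\begin{proof}
Splice together $N-2$ copies of the tethered Borromean rings to obtain a tethered link $\Lambda$ with $N$ components. Let $\cL$ be the keychain of Lemma~\ref{lem:cable}, with $A_i\subset V_i$. By Proposition~\ref{prop:sandwich} it suffices to show that $\tau(J_j)\geq g_j$.

Fix $j$ and perform $+1$--surgery on each $A_i$ with $i\neq j$. Let $C\subset S^3$ be the image of $\Lambda_j$. Its Seifert framing is unchanged, by (T2), so $J_j$ is the $(g_j,1)$--cable of $C$. By Hedden's inequality it now suffices to show that $\tau(C)=1$.

The exterior of $C$ is divided by tori into $N-2$ copies of the Borromean exterior and the $N-1$ surgered solid tori $V_i$. Each such torus $T$ separates. Let $E_T$ be the side of $T$ away from $C$. On its other side, $T$ is a boundary torus of a Borromean piece. Let $\mu_T$ and $\lambda_T$ be the meridian and longitude of the corresponding ring.

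\begin{claim}
As an oriented manifold, $E_T$ is the exterior of a knot $H_T\subset S^3$ with meridian $\lambda_T$. The curve $\mu_T$ is a longitude of $H_T$ whose framing $t_T$ satisfies $t_T<2\tau(H_T)$.
\end{claim}

\begin{proof}
We induct on the number of Borromean pieces in $E_T$.

If there are none, then $E_T$ is the result of $+1$--surgery on $A_i$ in $V_i$. Embed $V_i$ in $S^3$ as an unknotted solid torus so that $\lambda_T$ bounds a disk in the complementary solid torus. The core $O$ of the complementary solid torus is an unknot with meridian $\lambda_T$ and Seifert longitude $\mu_T$. In this embedding $A_i$ is the $(g_i,1)$--torus knot, so it is an unknot, and it links $O$ exactly $g_i$ times. Surgery on $A_i$ therefore turns $O$ into a knot $H_T\subset S^3$ with exterior $E_T$, and gives $\mu_T$ the framing $t_T=-g_i^2$. By Lemma~\ref{lem:twist},
\[2\tau(H_T)\geq -g_i^2+g_i>t_T.\]

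Otherwise $T$ meets a Borromean piece inside $E_T$, whose other boundary tori $T_1,T_2$ satisfy the claim. Splicing identifies $\lambda_T$ with the meridian, and $\mu_T$ with the longitude, of the third ring of this piece. So $E_T$ is the exterior of
\[H_T=D_{H_{T_1},t_{T_1}}(H_{T_2},t_{T_2}),\]
with meridian $\lambda_T$. By \eqref{eq:levine} we have $\tau(H_T)=1$. Since $\mu_T$ bounds a surface in the Borromean piece, $t_T=0<2\tau(H_T)$.
\end{proof}

Apply the claim to the two other boundary tori of the Borromean piece adjacent to $C$. Then \eqref{eq:levine} gives $\tau(C)=1$.
\end{proof}

Theorem~\ref{thm:model} and Lemma~\ref{lem:surgery} already answer Question~\ref{ques:main} for positive slice genera. Taking $(g_1,g_2,g_3)=(1,1,g)$ gives Example~\ref{ex:simplest}.

\section{Simple tangles and hyperbolic fillings}\label{sec:tangles}

A {\em tangle} is a union of disjoint properly embedded arcs in a $3$--ball. It is {\em simple} if its exterior is. We use the following two results.

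\begin{theorem}[{Kawauchi \cite[Theorem 1.1]{Kawauchi}, applied to a tangle}]\label{thm:kawauchi}
Let $t$ be a tangle with at least three arcs. There is a simple tangle $t^*$ with the same endpoints such that, for each arc $a$ of $t$ and the corresponding arc $a^*$ of $t^*$, the tangles $t^*-a^*$ and $t-a$ are isotopic rel boundary.
\end{theorem}

\begin{lemma}[{Myers \cite[Lemma 2.1]{Myers}}]\label{lem:myers}
Glue the exteriors of two simple tangles along connected subsurfaces of their boundaries. If the subsurfaces have negative Euler characteristic and essential boundary curves, then the result is simple.
\end{lemma}

We want a version of Theorem~\ref{thm:kawauchi} that also keeps track of concordance.

\begin{lemma}\label{lem:double}
Let $t=\{x_1,\dots,x_k\}\times[-1,1]$ be the trivial tangle in $D^2\times[-1,1]$, with $k\geq 3$. There is a simple tangle $s$ with the same endpoints and the following property. For each arc $a$ of $t$, the tangle $s$ is isotopic rel boundary to $(t-a)\cup a'$, where $a'$ is concordant to $a$ rel endpoints in $\bigl(D^2\times[-1,1]\setminus(t-a)\bigr)\times[0,1]$.
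\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:kawauchi} to the upper half of $t$ to obtain $t^*\subset D^2\times[0,1]$. Let $s$ be the union of $t^*$ and its reflection in $D^2\times\{0\}$. Its exterior consists of two simple tangle exteriors glued along a $k$--punctured disk whose boundary curves are non-separating. So $s$ is simple by Lemma~\ref{lem:myers}.

Let $a=\{x\}\times[-1,1]$, and let $Q$ be $D^2$ with the other $k-1$ points removed. Isotope $t^*$ rel boundary until its other arcs are vertical, and reflect this isotopy in the lower half. The remaining arc $\alpha$ of $t^*$ runs from $(x,0)$ to $(x,1)$ in $Q\times[0,1]$, and $a'$ is the union of $\alpha$ and its reflection. Make $\alpha$ vertical near its ends and extend it by $\{x\}\times[1,\infty)$. Then
\[\bigl\{(q,u,v)\in Q\times[-1,1]\times[0,1] \;:\; (q,\sqrt{u^2+v^2})\in\alpha\bigr\}\]
is a smoothly embedded disk. It equals $a'$ at $v=0$, equals $a$ at $v=1$, and is a product along $u=\pm1$.
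\end{proof}

\begin{lemma}\label{lem:fillings}
Suppose a sphere divides a link in $S^3$ into two simple tangles and meets each component at least four times. Let $X$ be the exterior of the link. Let $E$ be obtained by filling some, but not all, of the tori of $\bdry X$ along non-meridional slopes. Then $E$ is hyperbolic.
\end{lemma}

\begin{proof}
The sphere meets $X$ in a planar surface $S$, which cuts $X$ into the tangle exteriors $X_+$ and $X_-$. Each $\bdry X_\pm$ is the union of $S$ and some annuli in $\bdry X$, and the curves of $\bdry S$ are essential in it. By Lemma~\ref{lem:myers}, $X$ is simple.

By Thurston's hyperbolization theorem \cite{Thurston}, it suffices to show that $E$ has no essential sphere, disk, annulus, or torus. Suppose $\widehat F$ is one, taken to be a sphere if $E$ is reducible. Choose it to meet the filling solid tori in the least possible number $v$ of meridian disks. Since $X$ is simple, $v>0$.

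The surface $F=\widehat F\cap X$ is incompressible, since a compression would allow a disk exchange that lowers $v$. It is not a $\bdry$--parallel annulus, since then $\widehat F$ would bound a ball. As $X$ is irreducible and bounded by tori, $F$ is therefore also $\bdry$--incompressible. So we may isotope $F$ until $\bdry F$ meets $\bdry S$ minimally and every arc and circle of $F\cap S$ is essential in $S$.

No component $\delta$ of $F\cap X_\pm$ is a disk. Otherwise $\bdry\delta$ would bound a disk $\delta'$ in $\bdry X_\pm$, because $X_\pm$ is $\bdry$--irreducible. The curves of $\bdry S$ are essential, so they meet $\delta'$ only in arcs. If there are no such arcs, then $\bdry\delta$ is a trivial circle in $S$ or in one of the annuli. If there are some, then an outermost one exhibits a trivial arc of $\bdry\delta$ in $S$ or in one of the annuli. Both possibilities have been excluded.

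Let $e$ be the number of arcs of $F\cap S$. Cutting $F$ along $S$ raises its Euler characteristic by $e$ and produces no disks, so $\chi(F)\leq -e$. Each of the $v$ curves of $\bdry F$ on the filled tori meets $\bdry S$ at least four times, so $e\geq 2v$. Hence $\chi(\widehat F)=\chi(F)+v\leq -v<0$, a contradiction.
\end{proof}

\section{A construction of asymmetric hyperbolic manifolds via twisting}\label{sec:asym}

\subsection{Twist families of keychains}

Let $\cL$ be a keychain. In a ball disjoint from $\cL$, choose disjoint annuli $R_1,\dots,R_4$ with oriented cores such that
\begin{itemize}
\item the cores of $R_1,R_2,R_3$ form the Borromean rings,
\item the core of $R_4$ has linking number $1$ with each of the other cores, and
\item $R_i$ gives its core the framing $i$.
\end{itemize}
Write $\bdry R_i=L_i^+\cup L_i^-$, with both curves oriented like the core. Let $U$ be the union of these eight curves. On $L_i^\pm$ let $\mu$ be the meridian and $l$ the longitude of framing $i$. By {\em $n$--twisting} we mean surgery along the slope $\mu\pm nl$ on every $L_i^\pm$. This is the annulus twist of \cite{Osoinach} and \cite[Section 4.1]{BL}. It returns the original manifold, by a diffeomorphism that is the identity away from the annuli.

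Put $\cL\cup U$ in bridge position so that every component meets the bridge sphere at least four times. Replace both trivial tangles by tangles from Lemma~\ref{lem:double}, and call the new link $\cL^*\cup U^*$. For a given $j$, apply that lemma to one arc of $A_j$ on each side of the sphere. We obtain:
\begin{enumerate}
\item[($\ast$)] For each $j$, the link $\cL^*\cup U^*$ is isotopic to $(\cL-A_j)\cup U\cup A_j'$, where $A_j'$ is concordant to $A_j$ in $\bigl(S^3\setminus((\cL-A_j)\cup U)\bigr)\times[0,1]$.
\end{enumerate}
In particular all linking numbers are unchanged, and $U^*$ by itself is isotopic to $U$. We keep the names $L_i^\pm$, $\mu$, and $l$ for $U^*$. So $n$--twisting on $U^*$ yields $S^3$. Let $\cL^n$ be the image of $\cL^*$ in this copy of $S^3$. No component of $U^*$ links a component of $\cL^*$ algebraically, so the twisting changes neither the linking numbers nor the Seifert framings of $\cL^*$.

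\begin{lemma}\label{lem:concordant}
For every $n$ the link $\cL^n$ is a keychain. For every $j$ and $r\leq0$, the knot $K_j^r(\cL^n)$ is concordant to $K_j^r(\cL)$.
\end{lemma}

\begin{proof}
Fix $j$ and use ($\ast$). The annuli $R_i$ miss $\cL$, so $n$--twisting on $U$ does not change $\cL$. Hence $\cL^n$ with its $j$th key deleted is isotopic to $\cL-A_j$. This holds for each $j$, so $\cL^n$ is a keychain.

The concordance in ($\ast$) lies in $Z\times[0,1]$, where $Z$ is the exterior of $(\cL-A_j)\cup U$. Fill $Z$ along the $n$--twisting slopes and along the slopes that define $K_j^r$. The filled manifold is $S^3$. In it $A'_j$ is $K_j^r(\cL^n)$ and $A_j$ is $K_j^r(\cL)$.
\end{proof}

\subsection{Periodic maps that preserve the twisting curves}

\begin{lemma}\label{lem:periodic}
Let $\Sigma$ be an integral homology sphere obtained by surgery on a sublink of $\cL^*$. Let $h$ be a periodic diffeomorphism of $\Sigma$ that preserves $U^*$, permutes the slopes $l$, and permutes the $n$--twisting slopes for some $n\neq 0$. Then $h$ is the identity.
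\end{lemma}

\begin{proof}
The components of $U^*$ have Seifert surfaces that miss $\cL^*$. So their linking numbers in $\Sigma$ are the same as in $S^3$. Milnor's triple linking number of $L_1^+,L_2^+,L_3^+$ counts the triple points of such surfaces, each chosen to miss the other two components. It is therefore also unchanged, and equals $\pm1$.

The longitude $l$ of $L_i^\pm$ has framing $i>0$. An orientation reversing map would negate these framings. Hence $h$ preserves the orientation of $\Sigma$ and each pair $L_i^+\cup L_i^-$. It then takes $(\mu,l)$ to $\pm(\mu,l)$, so it cannot exchange the slopes $\mu+nl$ and $\mu-nl$. Thus $h$ preserves every component of $U^*$.

Each $L_i^\pm$ with $i\leq3$ links each $L_4^\pm$ once. So $h$ either preserves the orientations of all eight components or reverses them all. Reversing them all would negate the triple linking number. Hence $h$ preserves all these orientations.

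Suppose $h$ is not the identity. After passing to a power, we may assume it has prime order $p$. Each component of $U^*$ is then either fixed pointwise or rotated freely. If two components are rotated freely, then their linking number is $p$ times the linking number of their images in $\Sigma/h$.

If $h$ acts freely on $\Sigma$, then $H_1(\Sigma/h)\cong\Z/p$. The images of $L_1^+$ and $L_2^+$ each generate this group, since their preimages are connected. The linking form is non-degenerate, so the linking number of the images is not an integer. This contradicts $\lk(L_1^+,L_2^+)=0$.

Otherwise, by Smith theory, the fixed set of $h$ is a single circle. Then $\pi_1(\Sigma)$ surjects onto $\pi_1(\Sigma/h)$, so $\Sigma/h$ is an integral homology sphere. One of the pairs $L_1^+\cup L_4^+$ and $L_1^-\cup L_4^-$ misses the fixed circle, and its linking number is divisible by $p$. But both pairs have linking number $1$.
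\end{proof}

\subsection{Asymmetry via short geodesics}

The following argument adapts the one in \cite[Section 4]{BL}; see also \cite[Section 2]{DHL}.

\begin{theorem}\label{thm:asym}
Fix a keychain $\cL$ and an integer $r\leq0$. For all sufficiently large $n$, the manifold $M_r(\cL^n)$ is hyperbolic, and the manifold $Y(\cL^n)$ and all the knots $K_j^r(\cL^n)$ are hyperbolic and asymmetric.
\end{theorem}

\begin{proof}
Start with the exterior of $\cL^*\cup U^*$. Fill the tori of $\cL^*$ along the slopes that define $M_r$, or $Y$, or the exterior of $K_j^r$, and call the result $E$. In the last case the torus of the $j$th key is left unfilled. None of the slopes is meridional, so $E$ is hyperbolic by Lemma~\ref{lem:fillings}.

Let $E(n)$ be the filling of $E$ along the $n$--twisting slopes. It is $M_r(\cL^n)$, or $Y(\cL^n)$, or the exterior of $K_j^r(\cL^n)$. By Thurston's hyperbolic Dehn surgery theorem, for large $n$ the manifold $E(n)$ is hyperbolic and the eight new cores are its eight shortest primitive closed geodesics; see \cite[Chapter E]{BP} and \cite[Section 4.3]{BL}. It remains to prove asymmetry in the last two cases.

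Every self-diffeomorphism of a finite volume hyperbolic $3$--manifold is isotopic to a unique isometry; for closed manifolds this relies on \cite{GMT}. For large $n$, an isometry of $E(n)$ permutes the eight cores. Its restriction to their complement is therefore isotopic to an isometry $h$ of $E$ that permutes the $n$--twisting slopes. If $h$ is the identity, then the original isometry induces an inner automorphism of $\pi_1(E(n))$, and so it is the identity too. The isometry group of $E$ is finite. It thus suffices to show that an isometry $h$ of $E$ which permutes the $n$--twisting slopes for infinitely many $n>0$ is the identity.

Suppose $h$ takes a torus of $U^*$ with twisting slope $\mu+\epsilon nl$ to one with twisting slope $\mu'+\epsilon'nl'$. For some sign $\eta$, the equation
\[h(\mu+\epsilon nl)=\eta(\mu'+\epsilon'nl')\]
holds in homology for two values of $n$. It follows that $h(\mu)=\pm\mu'$ and $h(l)=\pm l'$. In the knot case, $h$ also extends over the exterior $E(n)$ of a non-trivial knot in $S^3$. By Gordon and Luecke \cite{GL} it then preserves the meridian of the $j$th key.

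So $h$ permutes the meridians of all the tori of $\bdry E$. Hence it extends to a periodic diffeomorphism of the manifold $\Sigma$ obtained by filling along these meridians. Now $\cL^*=\cL^0$ is a keychain, and $\Sigma$ is either $Y(\cL^*)$ or $S^3$. In both cases $\Sigma$ is an integral homology sphere obtained by surgery on a sublink of $\cL^*$. Lemma~\ref{lem:periodic} shows that $h$ is the identity.
\end{proof}

\section{Construction of exotic traces and Mazur manifolds}\label{sec:final}

We distinguish traces with the knot Floer invariant $\nu$. It satisfies $\tau\leq\nu\leq\tau+1$ and $\nu\leq g_4$, see \cite{HomWu}.

\begin{theorem}[{Hayden--Mark--Piccirillo \cite[Theorem 1.4]{HMP}}]\label{thm:hmp}
If $X_r(K)\cong X_r(K')$, then $\nu(K)=\nu(K')$, except possibly when $r<0$ and $\{\nu(K),\nu(K')\}=\{-1,0\}$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:traces}]
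By lengthening the list we may assume $N\geq 3$. By taking mirror images we may assume $r\leq 0$. Let $\cL$ be the keychain of Theorem~\ref{thm:model}. Take $n$ large enough for Theorem~\ref{thm:asym}, and set $K_j=K_j^r(\cL^n)$.

The knots $K_j$ are hyperbolic and asymmetric. By Lemma~\ref{lem:surgery}, their $r$--surgeries are all the hyperbolic manifold $M_r(\cL^n)$, and their traces are homeomorphic. By Lemma~\ref{lem:concordant} and Theorem~\ref{thm:model}, we have $\tau(K_j)=g_4(K_j)=g_j$. Consequently $\nu(K_j)=g_j$.

Suppose $g_i\neq g_j$. Theorem~\ref{thm:hmp} rules out an orientation preserving diffeomorphism between $X_r(K_i)$ and $X_r(K_j)$. If $r\neq0$, the intersection form rules out an orientation reversing one. If $r=0$, an orientation reversing one would identify $X_0(K_i)$ with the $0$--trace of the mirror image of $K_j$. That mirror image has $\nu\leq 1-g_j\leq 0$, so Theorem~\ref{thm:hmp} rules this out as well.
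\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mazur}]
We may assume $N\geq3$. Use the keychain $\cL^n$ from the previous proof, with $r=0$ and $g_j=j$. The Mazur manifolds $W_j=W_j(\cL^n)$ all have boundary $Y=Y(\cL^n)$, so they are homeomorphic, as in Lemma~\ref{lem:surgery}. By Theorem~\ref{thm:asym}, $Y$ is hyperbolic and asymmetric.

A diffeomorphism $W_i\to W_j$ restricts to a self-diffeomorphism of $Y$. Since $Y$ is asymmetric, an isotopy supported in a collar makes this restriction the identity. The diffeomorphism then extends over a $2$--handle attached along $m$ with framing $-1$. By Lemma~\ref{lem:surgery} it gives $X_0(K_i)\cong X_0(K_j)$. Hence $i=j$.
\end{proof}

\begin{remark}
One can ask Question~\ref{ques:main} for knots whose $0$--traces are diffeomorphic. Our method does not reach that version. By Theorem~\ref{thm:hmp}, the values of $\tau$ on two such knots differ by at most one.
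\end{remark}

\end{document}
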